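\documentclass[12pt,oneside]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CO}{\mathcal{O}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IF}{\mathbb{F}}
\newcommand{\IG}{\mathbb{G}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\dR}{\mathbf{R}}
\newcommand{\Db}{\mathscr{D}^b}
\newcommand{\RHom}{\mathbf{R}\mathscr{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}

\title[Atiyah classes and reduction of obstruction theories]
{Atiyah classes and reduction of obstruction theories on local
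Calabi-Yau varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the total space of the canonical bundle of a smooth
quasi-projective variety $Y$. Diaconescu, Sheshmani and Yau proved that,
for a moduli space of sheaves supported on the zero section, the
obstruction theory coming from $X$ is the direct sum of the one coming
from $Y$ and a zero map. We give a short proof, starting from the
definition of the truncated Atiyah class. The two Atiyah classes are
compared by restricting functions from $X$ to $Y$, and the splitting then
follows from a two term resolution and the Yoneda lemma.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is motivated by the relation between sheaf counting on a
threefold $Y$ and on the local Calabi-Yau fourfold $K_Y$. For compact Fano
threefolds the relation was established by Cao and Leung \cite{CL14} with
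Kuranishi maps. Diaconescu, Sheshmani and Yau \cite{DSY} then compared the
global obstruction theories, for quasi-projective $Y$ of any dimension,
using the truncated Atiyah classes of Huybrechts and Thomas \cite{HT10}.
The corresponding virtual cycles are compared in \cite{OT23}. The goal
here is a short and elementary proof of the main theorem of \cite{DSY}.

\subsection{The reduction theorem}

All schemes are defined over $\mathbb{C}$. Fix $d\geq 2$ and a smooth
quasi-projective variety $Y$ with $\dim Y=d-1$. Write $q:X\to Y$ for the
total space of $K_Y$ and $i:Y\to X$ for the zero section. Base changes of
these maps are denoted by the same letters.

Consider a fine moduli scheme $\CM$, assumed quasi-projective, which
parameterizes stable sheaves on $X$ whose scheme theoretic support is
compact and contained in $Y$. Its universal sheaf is $\IF=i_*\IG$, where
$\IG$ is a coherent sheaf on $Y\times\CM$, flat and properly supported
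over $\CM$. (By Lemma \ref{supportlem}, this holds even if the support
condition is imposed only at closed points.) Let $\pi:X\times\CM\to\CM$
and $\rho:Y\times\CM\to\CM$ be the projections, let $\CK$ be the pull-back
of $K_Y$ to $Y\times\CM$, and set
\[
\IE_X=\RHom_\pi(\IF,\IF)[d-1],\qquad
\IE_Y=\RHom_\rho(\IG,\IG\otimes\CK)[d-2].
\]
The relative Atiyah classes of $\IF$ and $\IG$ define the obstruction
theories $a_X:\IE_X\to\IL_\CM$ and $a_Y:\IE_Y\to\IL_\CM$, where $\IL_\CM$
is the truncated cotangent complex. Their construction is recalled in
Section \ref{obsdef}.

\begin{thm}[{\cite[Theorem 1.1]{DSY}}]\label{main}
There is a natural isomorphism
\[
\IE_X\cong \IE_Y\oplus\IE_Y^\vee[d-2]
\]
in $\Db(\CM)$ under which $a_X=(a_Y,0)$. In particular $a_X$ factors
through $\IE_Y$.
\end{thm}

By duality the second summand is $\RHom_\rho(\IG,\IG)[d-1]$, as in
\cite[Proposition 3.6]{DSY}. The shift $[1-d]$ printed in the introduction
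of loc.\ cit.\ is a misprint; see Remark \ref{shiftrmk}.

\subsection{Relation to earlier work}

The heart of the theorem is the identity $\alpha(i_*\IG)=i_*\alpha(\IG)$
between relative Atiyah classes. In \cite{DSY} it is deduced from a
formula for the universal class of a product, which requires a detailed
study of ideals of diagonals. The formula is then carried through two base
changes, following the treatment of the classical Atiyah class by
Kuznetsov and Markushevich \cite[Theorem 3.2]{KM09}. Finally the
decomposition is tracked through duality for $i$ and for $\pi$.

For Illusie's Atiyah class, identities of this kind are known in greater
generality. Tanaka and Thomas \cite[Section 3]{TT20} compare obstruction
theories along the projection of a line bundle, Kuhn
\cite[Section 1.1]{K23} gives a pushforward formula on algebraic stacks,
and Zhao \cite[Section 5]{Z25} treats closed embeddings by functoriality
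and adjunction. That route rests on simplicial resolutions. To reach
Theorem \ref{main} it also needs the comparison of Illusie's class with
the truncated one, which is mentioned without proof in the introduction of
\cite{HT10}. An argument with derived moduli stacks, as in \cite{STV15},
needs a similar comparison.

The proof below uses no product formula, no base change theorem, no
duality for $i$, and no simplicial or derived geometry. The observation is
that the complexes defining the two truncated classes do not have to be
computed. It is enough to have a map between them, and restriction of
functions is such a map. The splitting is then constructed on the functors
represented by $\IE_X$ and $\IE_Y$, so that no compatibility between
duality isomorphisms has to be checked.

Two ingredients come from earlier work. Lemma \ref{rooflem} adapts to flat
families the description given by Langholf \cite[Section 2.2]{L11} for
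complexes of flat sheaves. Lemma \ref{splitlem} is the standard Koszul
splitting, which also appears in \cite[Lemma A.1]{DSY}; the resolution in
its proof is that of \cite[Section 2]{TT20} with zero Higgs field. Both
lemmas are proven here.

\medskip
\noindent\textbf{Plan of the paper}.
Section \ref{Asect} compares the Atiyah classes and Section \ref{Osect}
deduces Theorem \ref{main}. These two sections are the whole proof. They
quote only the definition of the truncated class and standard facts on
coherent sheaves. The appendix treats two variants of the statement.

\section{Relative Atiyah classes and closed embeddings}\label{Asect}

\subsection{The truncated Atiyah class of a family}

Let $T$ be a quasi-projective scheme. Choose a closed embedding
$T\subset U$, with ideal $J$, into a smooth quasi-projective scheme. Then
$\IL_T=[J/J^2\to\Omega_U|_T]$, in degrees $-1,0$.

For a smooth quasi-projective variety $Z$ set $Z_T=Z\times T$ and
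$Z_U=Z\times U$. Let $\pi_T:Z_T\to T$ and $p_1,p_2:Z_T\times Z_T\to Z_T$
be the projections, and let $\Delta$ be the diagonal embedding of $Z_T$.
Let $\CI_Z$ be the ideal of the diagonal in $Z_U\times Z_U$. The conormal
sheaf of $Z_T\subset Z_U$ is $\pi_T^*(J/J^2)$. The Atiyah class is defined
by means of the exact sequence \cite[Lemma 2.2]{HT10}
\begin{equation}\label{HTseq}
0\to\Delta_*\pi_T^*(J/J^2)\xrightarrow{\ \tau\ }\CI_Z|_{Z_T\times Z_T}
\longrightarrow\CO_{Z_T\times Z_T}\longrightarrow\CO_\Delta\to 0.
\end{equation}
Here $\tau(f)=1\otimes f-f\otimes 1$ for $f\in J$, and the next two maps
restrict functions. Let $\CR_Z$ be the complex formed by the first three
sheaves, in degrees $-2,-1,0$. The universal relative Atiyah class is the
roof
\begin{equation}\label{univroof}
\CO_\Delta\xleftarrow{\ \sim\ }\CR_Z
\xrightarrow{\ r\ }\Delta_*\pi_T^*\IL_T[1].
\end{equation}
In degree $-2$ the map $r$ is the identity. In degree $-1$ it
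differentiates a function in $\CI_Z$ along the second copy of $U$ and
restricts the result to the diagonal. This is the class of
\cite[Definition 2.3]{HT10}, followed by the projection
$\IL_{Z_T}\to\pi_T^*\IL_T$.

Let $F$ be a coherent sheaf on $Z_T$, flat over $T$. For $Q\in\Db(T)$
write $F\otimes Q$ for $F\otimes\pi_T^*Q$. By flatness this is also the
derived tensor product. The relative Atiyah class
\[
\alpha(F):F\to F\otimes\IL_T[1]
\]
is the image of \eqref{univroof} under $\dR p_{2*}(p_1^*F\otimes^L-)$.
The arguments below apply equally if the roles of $p_1$ and $p_2$ are
exchanged. The goal of this section is to prove:

\begin{thm}\label{pushthm}
Let $i:Y\to X$ be any closed embedding of smooth quasi-projective
varieties, and let $G$ be a coherent sheaf on $Y_T$, flat over $T$. Then,
under the identification $(i_*G)\otimes\IL_T=i_*(G\otimes\IL_T)$,
\[
\alpha(i_*G)=i_*\alpha(G).
\]
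\end{thm}

First note that the tensor product in the definition need not be derived.

\begin{lem}\label{rooflem}
For $F$ as above, $\alpha(F)$ is the image under $\dR p_{2*}$ of the roof
\[
\Delta_*F\xleftarrow{\ \sim\ }p_1^*F\otimes\CR_Z
\xrightarrow{\ 1\otimes r\ }\Delta_*(F\otimes\IL_T)[1].
\]
\end{lem}

\begin{proof}
It suffices to show that every sheaf occurring in \eqref{univroof} has
vanishing higher Tor with $p_1^*F$. Since $p_1$ is flat, these Tor sheaves
can be computed stalkwise over the first factor. The sheaves
$\CO_{Z_T\times Z_T}$ and $\CO_\Delta$ are flat over that factor, hence so
is the ideal $I_\Delta$ of the diagonal. The vanishing therefore holds for
these three. It holds for $\Delta_*\pi_T^*N$, with $N$ any coherent sheaf
on $T$, because $\Tor_k^{Z_T}(F,\pi_T^*N)=\Tor_k^T(F,N)=0$ for $k>0$. The
remaining sheaf $\CI_Z|_{Z_T\times Z_T}$ is an extension of $I_\Delta$ by
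$\Delta_*\pi_T^*(J/J^2)$, by \eqref{HTseq}.
\end{proof}

\subsection{Proof of Theorem \ref{pushthm}}

Let $F=i_*G$, which is flat over $T$, and let
$j=i\times i:Y_T\times Y_T\to X_T\times X_T$. Restriction of functions
from $X_U\times X_U$ to $Y_U\times Y_U$ sends $\CI_X$ to $\CI_Y$. It
preserves the expression $1\otimes f-f\otimes 1$ for $f\in J$, and it
commutes with differentiation along $U$ and with restriction to the
diagonal. Hence it defines a map of complexes $\CR_X\to j_*\CR_Y$ which is
compatible with both arrows in \eqref{univroof}.

Tensor this with the restriction map $p_1^*F\to j_*p_1^*G$. The result is
a commutative diagram of complexes
\[
\xymatrix{
\Delta_*F \ar@{=}[d] &
p_1^*F\otimes\CR_X \ar[l]_-{\sim}\ar[r]\ar[d] &
\Delta_*(F\otimes\IL_T)[1] \ar@{=}[d]\\
j_*\Delta_*G &
j_*(p_1^*G\otimes\CR_Y) \ar[l]_-{\sim}\ar[r] &
j_*\Delta_*(G\otimes\IL_T)[1].
}
\]
The outer vertical maps restrict sections of $F$ and of $F\otimes\IL_T$ to
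$Y_T$, so they are the identity maps. Thus the two rows define the same
morphism in the derived category. Now apply $\dR p_{2*}$. By Lemma
\ref{rooflem} the top row gives $\alpha(F)$. Since
$p_2\circ j=i\circ p_2$, the bottom row gives $i_*\alpha(G)$.
\hfill$\Box$

\section{Reduction of the obstruction theory}\label{Osect}

Return to the setting of Theorem \ref{main}. Take $T=\CM$, and write
$\CX=X\times\CM$ and $\CY=Y\times\CM$. All $\Hom$ groups are taken in
derived categories.

\subsection{The two obstruction theories}\label{obsdef}

Let $Z$ be a smooth quasi-projective variety of dimension $n$, and let $C$
be a perfect complex on $Z\times\CM$ with support proper over $\CM$. Then
$\dR\pi_{\CM*}C$ is perfect \cite[Exp.\ III]{SGA6}. The projection formula
and Grothendieck duality \cite[II.5.6, III.11.1]{H66} give isomorphisms,
natural in $Q\in\Db(\CM)$,
\begin{align}
\dR\pi_{\CM*}(C\otimes^L\pi_\CM^*Q)&\cong\dR\pi_{\CM*}C\otimes^LQ,
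\label{proj}\\
\Hom(C,K_Z\boxtimes Q[n])&\cong\Hom(\dR\pi_{\CM*}C,Q).\label{dual}
\end{align}
As usual, these results are applied to the extension by zero of $C$ to a
smooth projective compactification of $Z$.

The sheaves $\IF$ and $\IG$ are perfect, because they are flat over $\CM$
and $X,Y$ are smooth. A morphism $\IG\to\IG\otimes Q[1]$ is therefore the
same as a morphism $\RHom(\IG,\IG)\to\rho^*Q[1]$, and likewise for $\IF$.
Twisting by the canonical bundle, which is trivial on $X$, and applying
\eqref{dual} gives isomorphisms, natural in $Q$,
\begin{equation}\label{rep}
\begin{aligned}
\Hom(\IF,\IF\otimes Q[1])&\cong\Hom(\IE_X,Q),\\
\Hom(\IG,\IG\otimes Q[1])&\cong\Hom(\IE_Y,Q).
\end{aligned}
\end{equation}
By definition (\cite[Section 4.2]{HT10}, \cite[Section 3.3]{DSY}), $a_X$
and $a_Y$ are the images of $\alpha(\IF)$ and $\alpha(\IG)$ under
\eqref{rep} for $Q=\IL_\CM$.

The left hand sides of \eqref{rep} are related by the following lemma.

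\begin{lem}\label{splitlem}
There is an isomorphism, natural in $H\in\Db(\CY)$,
\[
\Hom(i_*\IG,i_*H)\cong\Hom(\IG,H)\oplus\Hom(\IG\otimes\CK^{-1}[1],H),
\]
which sends $i_*u$ to $(u,0)$ for every $u:\IG\to H$.
\end{lem}

\begin{proof}
The tautological section $\zeta$ of $q^*\CK$ gives an exact sequence
\[
0\to q^*(\IG\otimes\CK^{-1})\xrightarrow{\ \zeta\ }q^*\IG\to i_*\IG\to 0,
\]
which in a local fiber coordinate $t$ reads
$0\to\IG[t]\xrightarrow{t}\IG[t]\to\IG\to 0$. Apply $\Hom(-,i_*H)$. Since
$q\circ i=1$, adjunction gives $\Hom(q^*(-),i_*H)=\Hom(-,H)$. One obtains
a long exact sequence, natural in $H$,
\[
\cdots\to\Hom(\IG\otimes\CK^{-1}[1],H)\to\Hom(i_*\IG,i_*H)
\xrightarrow{\ q_*\ }\Hom(\IG,H)\to\cdots.
\]
In every degree $i_*$ is a right inverse of $q_*$. So the sequence breaks
into short exact sequences, which are split by $i_*$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

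Apply Lemma \ref{splitlem} to $H=\IG\otimes Q[1]$, for which
$i_*H=\IF\otimes Q[1]$. By \eqref{proj}, the second summand is
\[
\Hom(\IG\otimes\CK^{-1},\IG\otimes Q)
\cong H^0\big(\CM,\IE_Y[2-d]\otimes^LQ\big)
\cong\Hom(\IE_Y^\vee[d-2],Q).
\]
Together with \eqref{rep} this gives an isomorphism of functors of
$Q\in\Db(\CM)$,
\begin{equation}\label{functoriso}
\Hom\big(\IE_Y\oplus\IE_Y^\vee[d-2],\,Q\big)
\xrightarrow{\ \sim\ }\Hom(\IE_X,Q).
\end{equation}
By the Yoneda lemma, \eqref{functoriso} is composition with a unique
isomorphism
\[
\psi:\IE_X\xrightarrow{\ \sim\ }\IE_Y\oplus\IE_Y^\vee[d-2].
\]
Now take $Q=\IL_\CM$. By construction, \eqref{functoriso} sends $(a_Y,0)$
to the morphism which corresponds to $i_*\alpha(\IG)$ under \eqref{rep}.
By Theorem \ref{pushthm}, $i_*\alpha(\IG)=\alpha(\IF)$, so this morphism
is $a_X$. Therefore $a_X=(a_Y,0)\circ\psi$.
\hfill$\Box$

\begin{rmk}
The proof also shows that $\alpha(\IF)=(\alpha(\IG),0)$ in the
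decomposition of Lemma \ref{splitlem}, which is
\cite[Proposition 3.2]{DSY}. Stability played no role. The conclusions
hold for every flat, properly supported family $\IG$ over a
quasi-projective base.
\end{rmk}

\begin{rmk}\label{shiftrmk}
The shift $[d-2]$ cannot be replaced by $[1-d]$ unless $\CM$ is empty.
Indeed $\IE_X$ has the nonzero cohomology sheaf
$\pi_*\mathscr{H}om(\IF,\IF)$ in degree $1-d$. On the other hand $\IE_Y$
lies in degrees $\geq 2-d$, and
$\IE_Y^\vee[1-d]\cong\RHom_\rho(\IG,\IG)[2-d]$ lies in degrees $\geq d-2$.
\end{rmk}

\appendix

\section{Complementary results}

Sections \ref{Asect} and \ref{Osect} do not depend on this appendix.

\subsection{The support condition}

In \cite{DSY} the support hypothesis is used in the form $\IF=i_*\IG$.
Although $\CM$ may be nonreduced, this follows from the condition at
closed points. Here one uses that $\CM$ is a moduli space of stable
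sheaves, so that belonging to $\CM$ is an open condition in flat, properly
supported families.

\begin{lem}\label{supportlem}
Suppose that $\IF_m$ is scheme theoretically supported on $Y$ for every
closed point $m\in\CM$. Then $\IF=i_*\IG$ with $\IG=q_*\IF$.
\end{lem}

\begin{proof}
The support of $\IF$ is proper and affine, hence finite, over $\CY$. So
$\IG$ is coherent, and it is flat and properly supported over $\CM$.
Multiplication by $\zeta$ defines $\Phi:\IG\to\IG\otimes\CK$, and the
claim is that $\Phi=0$.

Let $m$ be a closed point and let $\phi:\IG_m\to\IG_m\otimes K_Y$ be any
morphism. Letting $\zeta$ act by $s\phi$, for $s\in\mathbb{A}^1$, gives a
flat, properly supported family of sheaves on $X$ whose member at $s=0$ is
$\IF_m$. By openness some member with $s\neq 0$ belongs to $\CM$. It is
then supported on $Y$, so $\phi=0$.

Thus the derived fibers of the perfect complex
$\RHom_\rho(\IG,\IG\otimes\CK)$ have no cohomology in degrees $\leq 0$. It
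is therefore locally represented by free modules in degrees $\geq 1$.
Hence $\rho_*\mathscr{H}om(\IG,\IG\otimes\CK)=0$, and $\Phi=0$.
\end{proof}

\subsection{The Koszul form of the splitting}

One can also decompose $\IE_X$ directly. Let
$\kappa=[q^*\CK^{-1}\xrightarrow{\zeta}\CO_\CX]$, in degrees $-1,0$, so
that $i_*H\cong q^*H\otimes\kappa$ naturally in $H\in\Db(\CY)$. Then
\[
\RHom(\IF,\IF)\cong q^*\RHom(\IG,\IG)\otimes\kappa^\vee\otimes\kappa,
\]
and, since $\zeta$ vanishes on $\CY$,
\[
\kappa^\vee\otimes\kappa\cong i_*i^*\kappa^\vee
=i_*\CK[-1]\oplus i_*\CO_\CY.
\]
Pushing forward to $\CM$ gives the decomposition used in
\cite[Proposition 3.6]{DSY},
\begin{equation}\label{koszulsplit}
\IE_X\cong\IE_Y\oplus\RHom_\rho(\IG,\IG)[d-1].
\end{equation}
Let $\eta:\CO_\CX\to\kappa$ be the inclusion of the degree zero term.
Trivialize $K_X$ by adjunction, that is, so that the duality trace $\Tr_i$
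of the divisor $\CY\subset\CX$ is the map
$\eta^\vee:i_*\CK[-1]\cong\kappa^\vee\to\CO_\CX$.

\begin{lem}
The identity $a_X=(a_Y,0)$ also holds with respect to
\eqref{koszulsplit}.
\end{lem}

\begin{proof}
The evaluation map $e:\kappa^\vee\otimes\kappa\to\CO_\CX$ vanishes on the
summand $i_*\CO_\CY$, because $\zeta$ is not a zero divisor. The first
component of $1\otimes\eta:\kappa^\vee\to\kappa^\vee\otimes\kappa$ is the
quasi-isomorphism $\kappa^\vee\to i_*\CK[-1]$, and
$e\circ(1\otimes\eta)=\eta^\vee$. Hence $e=(\Tr_i,0)$.

View the Atiyah classes as maps
$\beta_X:\RHom(\IF,\IF)\to\pi^*\IL_\CM[1]$ and
$\beta_Y:\RHom(\IG,\IG)\to\rho^*\IL_\CM[1]$. Theorem \ref{pushthm} says
that $\alpha(\IF)=q^*\alpha(\IG)\otimes 1_\kappa$, so
\[
\beta_X=q^*\beta_Y\otimes e=(q^*\beta_Y\otimes\Tr_i,\ 0).
\]
The first component is the map which duality for $i$ assigns to
$\beta_Y\otimes 1_{\CK[-1]}$. Duality for $\rho=\pi\circ i$ is duality for
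$i$ followed by duality for $\pi$. Therefore $a_X=(a_Y,0)$.
\end{proof}

\end{document}
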